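# A short proof of Huo's $L^p$ theorem for the Bergman projection on Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huo proved that the Bergman projection on a "successor" of a complete Reinhardt domain $\Omega$ is bounded on $L^p$, provided the Bergman kernel of $\Omega$ and its derivatives satisfy certain weighted estimates. We give a short, elementary proof of a stronger statement: for each $1<p<\infty$, boundedness of the Bergman projection on $L^p$ passes from any bounded complete Reinhardt domain to all its successors. Neither kernel estimates on $\Omega$ nor boundary regularity are needed.

## 1. Known results and what is new

For a bounded domain $D$, let $P_D$ be the Bergman projection and $K_D$ its kernel. Let $\|P_D\|_p$ be the best constant in $\|P_Df\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p$. Throughout, $1<p<\infty$ and $1/p+1/q=1$. By self-adjointness, $\|P_D\|_p=\|P_D\|_q$.

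Let $\Omega\subset\mathbb C^n$ be a bounded complete Reinhardt domain. Fix $\alpha\in[0,\infty)^n$ with $a:=\alpha_1+\dots+\alpha_n>0$. For $\operatorname{Re}\lambda>0$ put
$$T_\lambda x=(\lambda^{\alpha_1/2}x_1,\dots,\lambda^{\alpha_n/2}x_n),$$
where all powers are principal. The *successors* of $\Omega$ are the domains
$$U^\alpha_k(\Omega)=\{(T_{1-|w|^2}\,x,\;w):x\in\Omega,\ w\in\mathbb B^k\}\subset\mathbb C^{n+k},$$
where $\mathbb B^k$ is the unit ball of $\mathbb C^k$. They are again bounded complete Reinhardt domains.

The Bergman projection is bounded on every $L^p$, $1<p<\infty$, for the ball [1], for smooth strongly pseudoconvex domains [7], and for convex domains of finite type [6]. See [8] for a survey. Successors need be neither smooth nor strongly pseudoconvex. For them, the best result I know of is the main theorem of [4].

**Theorem A** (Huo [4, Theorem 1.2]). *Let all $\alpha_j>0$, and let $\rho$ be a defining function of $\Omega$. Suppose that for every multi-index $\beta$ with $0\le|\beta|\le k$ and every sufficiently small $\epsilon>0$,*
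$$\int_\Omega|D_z^\beta K_\Omega(z,\zeta)|\,(-\rho(\zeta))^{-\epsilon}\,dV(\zeta)\le C_\epsilon\,(-\rho(z))^{-\epsilon-|\beta|}\qquad(z\in\Omega).\tag{1}$$
*Then the Bergman projection of $U^\alpha_k(\Omega)$ is bounded on $L^p$ for all $1<p<\infty$.*

To my knowledge, Huo's proof is the only one in the literature. It takes $\Omega$ to be smooth and starts from a formula in [3] that expresses the kernel of the successor through derivatives of $K_\Omega$ up to order $k$. It then uses a special defining function, the Forelli–Rudin estimates on the ball and the sphere, a splitting into interior and boundary regions, and repeated integration by parts.

We use none of these, and we prove more.

**Theorem B.** *Let $\Omega$ be any bounded complete Reinhardt domain, and let $1<p<\infty$. If $P_\Omega$ is bounded on $L^p$, then so is the Bergman projection of $U^\alpha_k(\Omega)$, for every $\alpha$ and $k$.*

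The case $\beta=0$ of (1) makes $P_\Omega$ bounded on $L^p$ by Schur's test, which we write out in Section 4. So Theorem B contains Theorem A, and the hypotheses on derivatives are unnecessary.

The proof rests on two observations. First, the hypothesis and conclusion of Theorem B have the same form, so we can add one variable at a time and assume $k=1$. Second, when $k=1$, the projection acts on each Taylor coefficient in $z$ as a weighted Bergman projection of the disc. The normalizing constants of these projections are unbounded, which is why derivatives appear in [4]. But they can all be absorbed into the moments of one *positive* measure on $\overline\Omega$. After that, Hölder's inequality suffices.

**Tools and credit.** Besides basic real analysis, we use three textbook facts. Here $\mathbb D$ is the unit disc, $dA$ is area measure divided by $\pi$, and $\delta_w=1-|w|^2$.

* **(F1)** The monomials form an orthogonal basis of the Bergman space of a bounded complete Reinhardt domain.
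* **(F2)** For $m\ge0$, the orthogonal projection of $L^2(\mathbb D,\delta_w^m\,dA)$ onto its holomorphic functions is [2, §1.1]
$$B_m\varphi(w)=(m+1)\int_{\mathbb D}\frac{\varphi(\eta)\,\delta_\eta^m}{(1-w\bar\eta)^{m+2}}\,dA(\eta).$$
* **(F3)** If $F$ is a holomorphic polynomial, the mean of $|F|^p$ over the torus $\{|x_j|=r_j,\ 1\le j\le n\}$ is nondecreasing in each $r_j$, by subharmonicity.

Decomposing a Bergman space into weighted Bergman spaces of a base domain goes back to Forelli–Rudin [1] and Ligocka [5]. The Möbius substitution and the power weights in Lemma 2 are classical, and are also used in [4].

## 2. Two lemmas

A *rotation* is a map $x\mapsto(e^{i\theta_1}x_1,\dots,e^{i\theta_n}x_n)$. For a multi-index $\gamma$ put
$$s_\gamma=\sum_j\alpha_j\gamma_j,\qquad c_\gamma=\int_\Omega|x^\gamma|^2\,dV.$$
Then $(T_\lambda x)^\gamma=\lambda^{s_\gamma/2}x^\gamma$. For $0<t\le1$, the map $T_t$ sends $\Omega$ into itself and multiplies volume by $t^a$.

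**Lemma 1.** *There is a finite, positive, rotation-invariant measure $\nu$ on $\overline\Omega$ such that*
$$\int|x^\gamma|^2\,d\nu=(s_\gamma+a+1)\,c_\gamma\qquad\text{for all }\gamma.\tag{2}$$
*For a holomorphic polynomial $F$ and any $1<p<\infty$, the means $M_p(F,t)=\|F\circ T_t\|_{L^p(\nu)}$ satisfy*
$$\int_0^1M_p(F,t)^p\,t^{b-1}\,dt\le\frac{a+1}{b}\int_\Omega|F|^p\,dV\qquad(0<b\le a).\tag{3}$$

*Proof.* For $0<r<1$, the measure
$$d\nu_r=\frac{\mathbf 1_\Omega-r\,\mathbf 1_{T_r\Omega}}{1-r}\,dV$$
is positive and rotation-invariant, and
$$\int|x^\gamma|^2\,d\nu_r=\frac{1-r^{s_\gamma+a+1}}{1-r}\,c_\gamma .$$
The case $\gamma=0$ shows that the total masses are bounded. Let $\nu$ be a weak-$*$ limit of $\nu_r$ on the compact set $\overline\Omega$, along a sequence $r\to1$. Then (2) holds.

Next, for every continuous function $H$ on $\overline\Omega$,
$$\int_0^1t^a\int H(T_tx)\,d\nu(x)\,dt=\int_\Omega H\,dV.\tag{4}$$
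By the Stone–Weierstrass theorem, it is enough to check this for $H=x^\beta\bar x^\gamma$. If $\beta\ne\gamma$, both sides vanish by rotation invariance. If $\beta=\gamma$, the identity is (2).

By (F3) and rotation invariance, $\psi(t)=M_p(F,t)^p$ is nondecreasing. Hence
$$b\int_0^1\psi(t)\,t^{b-1}dt=\int_0^1\psi(v^{1/b})\,dv\le\int_0^1\psi(v^{1/(a+1)})\,dv=(a+1)\int_0^1\psi(t)\,t^a\,dt .$$
Now (4) with $H=|F|^p$ gives (3). ∎

For $w,\eta\in\mathbb D$ define
$$\lambda=\lambda(w,\eta)=\frac{(\delta_w\delta_\eta)^{1/2}}{1-w\bar\eta},\qquad L=L(w,\eta)=\frac{(\delta_w\delta_\eta)^a}{(1-w\bar\eta)^{a+2}} .$$
Then $\operatorname{Re}\lambda>0$ and $|\lambda|\le1$. Both $|\lambda|$ and $|L|$ are symmetric in $w$ and $\eta$.

**Lemma 2.** *For $0<b\le a$, $w\in\mathbb D$, and any Borel function $\psi\ge0$ on $(0,1]$,*
$$\int_{\mathbb D}|L|\Big(\frac{\delta_w}{\delta_\eta}\Big)^{b/2}\psi(|\lambda|)\,dA(\eta)\le2^{a+1}\,\delta_w^a\int_0^1\psi(t)\,t^{b-1}\,dt .$$

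*Proof.* Substitute $\eta=(w-u)/(1-\bar wu)$ and write $\kappa=|1-\bar wu|$. Then
$$\delta_\eta=\frac{\delta_w\delta_u}{\kappa^2},\qquad|1-w\bar\eta|=\frac{\delta_w}{\kappa},\qquad dA(\eta)=\frac{\delta_w^2}{\kappa^4}\,dA(u),\qquad|\lambda|=\delta_u^{1/2}.$$
So the left side equals
$$\delta_w^a\int_{\mathbb D}\Big(\frac{\delta_u}{\kappa}\Big)^{a-b}\,\frac{\delta_u^{b/2}\,\psi(\delta_u^{1/2})}{\kappa^2}\,dA(u).$$
We have $\delta_u\le2(1-|u|)\le2\kappa$. By Parseval's identity, the mean of $\kappa^{-2}$ over the circle $|u|=r$ is $(1-|w|^2r^2)^{-1}$, which is at most $\delta_u^{-1}$. The expression is therefore at most
$$2^a\delta_w^a\int_{\mathbb D}\delta_u^{b/2-1}\,\psi(\delta_u^{1/2})\,dA(u)=2^{a+1}\delta_w^a\int_0^1\psi(t)\,t^{b-1}\,dt.\qquad∎$$

## 3. Proof of Theorem B

### Step 1. Reduction to $k=1$

Let $k\ge2$. As $(u,v)$ runs through $\mathbb B^{k-1}\times\mathbb D$, the point $w=(\delta_v^{1/2}u,v)$ runs through $\mathbb B^k$, and $1-|w|^2=\delta_v(1-|u|^2)$. Hence
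$$U^\alpha_k(\Omega)=U_1^{(\alpha,1,\dots,1)}\big(U^\alpha_{k-1}(\Omega)\big).$$
Since $U^\alpha_{k-1}(\Omega)$ is a bounded complete Reinhardt domain, induction reduces the theorem to $k=1$.

So let $U=U^\alpha_1(\Omega)$. We give $U$ the measure $dV(z)\,dA(w)$; this normalization changes neither $P_U$ nor its norm. For a function $f$ on $U$, define its *slices* on $\Omega$ by $f_w(x)=f(T_{\delta_w}x,w)$. Then
$$\int_Uf=\int_{\mathbb D}\delta_w^a\int_\Omega f_w\,dV\,dA(w).\tag{5}$$

### Step 2. Reduction to functions holomorphic in $z$

Call a finite sum of terms $\varphi(w)z^\beta\bar z^\gamma$, with $\varphi\in C_c(\mathbb D)$, a *test function*. By Stone–Weierstrass, test functions are dense in $L^r(U)$ for $1\le r<\infty$. By duality, it therefore suffices to bound $|\langle P_Uf,g\rangle|$ by a constant times $\|f\|_p\|g\|_q$ for test functions $f$ and $g$.

Define $Qf$ by $(Qf)_w=P_\Omega f_w$. By (5),
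$$\|Qf\|_p\le\|P_\Omega\|_p\|f\|_p,\qquad\|Qg\|_q\le\|P_\Omega\|_p\|g\|_q .$$
This is our only use of the hypothesis. Also by (5), $f-Qf$ is orthogonal to every holomorphic monomial on $U$. Thus $P_UQf=P_Uf$ by (F1), and likewise for $g$. It follows that
$$\langle P_Uf,g\rangle=\langle P_UQf,Qg\rangle .$$

By (F1) and rotation invariance, $P_\Omega(x^\beta\bar x^\gamma)$ is a multiple of $x^{\beta-\gamma}$ if $\beta\ge\gamma$ entrywise, and is zero otherwise. So $Qf$ and $Qg$ are test functions that do not involve $\bar z$. It now suffices to prove
$$|\langle P_Uf,g\rangle|\le C\,\|f\|_p\|g\|_q\tag{6}$$
for finite sums
$$f=\sum_\gamma\varphi_\gamma(w)z^\gamma,\qquad g=\sum_\gamma\chi_\gamma(w)z^\gamma,\qquad\varphi_\gamma,\chi_\gamma\in C_c(\mathbb D).$$

### Step 3. An identity

By (5), $\langle\varphi(w)z^\gamma,\chi(w)z^\beta\rangle$ vanishes for $\beta\ne\gamma$. For $\beta=\gamma$ it equals $c_\gamma\int_{\mathbb D}\varphi\bar\chi\,\delta_w^{s_\gamma+a}\,dA$. So (F1) gives $P_U(\varphi z^\gamma)=(B_{s_\gamma+a}\varphi)\,z^\gamma$, and by (F2),
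$$\langle P_Uf,g\rangle=\iint_{\mathbb D^2}L\,\sum_\gamma(s_\gamma+a+1)\,c_\gamma\Big(\frac{\delta_w\delta_\eta}{1-w\bar\eta}\Big)^{s_\gamma}\varphi_\gamma(\eta)\,\overline{\chi_\gamma(w)}\;dA(\eta)\,dA(w).$$
The monomials are orthogonal in $L^2(\nu)$. By (2), the sum above is therefore the $L^2(\nu)$ inner product of the polynomials
$$f_\eta(T_\lambda x)=\sum_\gamma\varphi_\gamma(\eta)(\delta_\eta\lambda)^{s_\gamma/2}x^\gamma,\qquad g_w(T_{\bar\lambda}x)=\sum_\gamma\chi_\gamma(w)(\delta_w\bar\lambda)^{s_\gamma/2}x^\gamma .$$
That is,
$$\langle P_Uf,g\rangle=\iint_{\mathbb D^2}L\;\big\langle f_\eta\circ T_\lambda,\ g_w\circ T_{\bar\lambda}\big\rangle_{L^2(\nu)}\;dA(\eta)\,dA(w).\tag{7}$$

### Step 4. Hölder's inequality

The maps $T_\lambda$ and $T_{\bar\lambda}$ differ from $T_{|\lambda|}$ by rotations, which preserve $\nu$. By Hölder's inequality for $\nu$, the inner product in (7) has modulus at most
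$$M_p(f_\eta,|\lambda|)\cdot M_q(g_w,|\lambda|).$$
Multiply the first factor by $(\delta_\eta/\delta_w)^{a/(2pq)}$ and the second by its reciprocal. Hölder's inequality for the measure $|L|\,dA\,dA$ then gives $|\langle P_Uf,g\rangle|\le I^{1/p}J^{1/q}$, where
$$I=\iint|L|\Big(\frac{\delta_\eta}{\delta_w}\Big)^{a/(2q)}M_p(f_\eta,|\lambda|)^p\,dA(w)\,dA(\eta),$$
$$J=\iint|L|\Big(\frac{\delta_w}{\delta_\eta}\Big)^{a/(2p)}M_q(g_w,|\lambda|)^q\,dA(\eta)\,dA(w).$$

In $J$, fix $w$ and apply Lemma 2 with $b=a/p$ and $\psi(t)=M_q(g_w,t)^q$. Then use (3) with exponent $q$, followed by (5):
$$J\le2^{a+1}\int_{\mathbb D}\delta_w^a\int_0^1M_q(g_w,t)^q\,t^{a/p-1}\,dt\,dA(w)\le2^{a+1}\,\frac{(a+1)\,p}{a}\,\|g\|_q^q .$$
By symmetry, with $b=a/q$,
$$I\le2^{a+1}\,\frac{(a+1)\,q}{a}\,\|f\|_p^p .$$
This proves (6), and hence Theorem B. ∎

For $k=1$ the proof gives the explicit bound
$$\|P_U\|_p\le2^{a+1}\Big(1+\frac1a\Big)\max(p,q)\,\|P_\Omega\|_p^2 .$$

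## 4. Proof of Theorem A

By Theorem B, we need only show that $P_\Omega$ is bounded on $L^p$. This is Schur's test. Put $h=-\rho$, and choose $\epsilon>0$ so small that (1), with $\beta=0$, holds for both exponents $p\epsilon$ and $q\epsilon$. Write $|f|=h^{-\epsilon}\cdot h^\epsilon|f|$. Hölder's inequality and (1) give
$$|P_\Omega f(z)|^p\le C\,h(z)^{-p\epsilon}\int_\Omega|K_\Omega(z,\zeta)|\,h(\zeta)^{p\epsilon}\,|f(\zeta)|^p\,dV(\zeta).$$
Integrate in $z$, and use $|K_\Omega(z,\zeta)|=|K_\Omega(\zeta,z)|$ and (1) once more. The result is $\|P_\Omega f\|_p^p\le C'\|f\|_p^p$. ∎

## 5. Remarks

1. **Iterated successors.** The closing remark of [4] states, with the proof omitted, an extension of Theorem A to iterated successors over $\mathbb B^{k_1}\times\dots\times\mathbb B^{k_l}$. It assumes (1) for $|\beta|\le k_1+\dots+k_l$. That statement follows from $l$ applications of Theorem B, giving weight $0$ to the variables already added. Only the case $\beta=0$ of (1) is needed.

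2. **Nonsmooth initial domains.** Theorem B applies, for example, to the polydisc. Thus for any $\alpha_j>0$, the Bergman projection of
$$\{(z,w)\in\mathbb C^n\times\mathbb C^k:\ |z_j|^{2/\alpha_j}+|w|^2<1\text{ for }1\le j\le n\}$$
is bounded on $L^p$ for all $1<p<\infty$.

3. **What is bypassed.** Huo reaches Theorem A through an intermediate weighted estimate for the absolute value of the successor's kernel [4, Theorem 3.3]. Our argument neither uses nor reproves that estimate.
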